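\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Concavity of Boltzmann counting in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boltzmann entropy of a quantum preparation is the logarithm of the volume of the pure states compatible with it. This volume is known explicitly for only a few families of noncommuting constraints. We prove a concavity theorem that needs no explicit formula. If $K$ observables in dimension $D\ge K+2$ leave a factor of dimension $m\ge (K+1)/2$ unprobed, then the volume raised to the power $1/(D-K-1)$ is a concave function of the prescribed expectation values. The threshold is optimal for every $K$. The best bound of this kind previously available was $m\ge4096(K+1)^2$. In particular, every coarse-graining onto a qubit has a concave entropy once a single purifying qubit is present. We deduce a Brunn--Minkowski inequality for preparations, a continuity bound, and a second law. The proof also shows that $K$ quadratic forms, summed over $K+1$ independent real Gaussian samples, always have a log-concave joint distribution.
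\end{abstract}

\maketitle

\section{Introduction}

A thermodynamic entropy is expected to be concave. Concavity is what makes an equilibrium stable, and it is the reason why averaging over macroscopic conditions does not lower the entropy. For an entropy defined by counting microstates it is not automatic. It is usually recovered in the thermodynamic limit, and a finite system may violate it.

Vallejos, Veeren, Brito, and de Melo~\cite{Vallejos} have proposed such a counting entropy for quantum systems: the logarithm of the Haar volume of the pure states that agree with a preparation. They evaluate this volume for subspaces, spin expectation values, the partial trace, and an imperfect detector. They also point out the lack of general results when several expectation values are fixed, and they leave open the general properties of the entropy, among them continuity and a second law. Is this entropy concave? And if it is not always so, what does a preparation need in order to make it concave?

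For commuting observables the answer is known. The volume is a projection of the uniform measure on a simplex, and its logarithm is concave~\cite{Venuti,Gallay}. For noncommuting observables the volume is the joint numerical shadow~\cite{Gutkin}, and concavity already fails for two Pauli matrices~\cite{Gallay}. It is restored by an unprobed system at least as large as the probed one, because the reduced state then has a log-concave density~\cite{Zyczkowski}. That requirement, however, grows with the Hilbert-space dimension, however few quantities are fixed.

The closest earlier result is due to Wei~\cite{Wei}, who answered a question of Scott and Sokal~\cite{Scott} on hyperbolic polynomials. He shows that the inverse Laplace transform of $p^{-\alpha}$, for a complete hyperbolic polynomial $p$ in $k$ variables, is positive and strictly log-concave when $\alpha\ge4096k^2$. Applied to determinants, this gives a concave entropy for $K$ observables when the unprobed factor has dimension $m\ge4096(K+1)^2$. A weaker property, the convexity of the set of attainable expectation values, holds already for $m$ of order $\sqrt K$~\cite{AuYeung,Barvinok}.

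Here we find the exact threshold, which is $m\ge(K+1)/2$. For a coarse-graining onto a qubit, the sufficient dimension drops from $65536$ to $2$. The proof compares two copies of the system and reduces concavity to the sign of a one-dimensional oscillatory integral. That sign is then obtained from an exact representation of the integral by a chain of random planes with positive weights.

\section{Quantum preparations: constraints and multiplicities}

\subsection{Fixed expectation values}

Let $A_1,\dots,A_K$ be observables on $\C^D$ which, together with the identity $I$, are linearly independent. No commutation relation is imposed. A unit vector $\psi$ has the expectation values $a_j(\psi)=\langle\psi|A_j|\psi\rangle$. We denote by $\B\subset\R^K$ the convex hull of the vectors $\vec a(\psi)$, and by $\B^\circ$ its interior, which is nonempty. Following Ref.~\cite{Vallejos}, the volume of the preparation $\vec a$ is
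\begin{equation}
\V(\vec a)=\int d\psi\,\prod_{j=1}^K\delta\big(a_j(\psi)-a_j\big),
\end{equation}
that is, the probability density of $\vec a(\psi)$ under the Haar measure. For a set $E\subset\R^K$ we write $|\Omega_E|$ for the probability that $\vec a(\psi)\in E$. When $E$ is the cube with center $\vec a$ and side $2\epsilon$, Boltzmann's quantum entropy is $S_Q(\vec a,\epsilon)=\log(V_0|\Omega_E|)$, with $V_0$ a constant.

What matters below is the part of the system that the observables do not probe. We consider decompositions
\begin{equation}
\C^D=\bigoplus_b\C^{d_b}\otimes\C^{m_b},\qquad A_j=\bigoplus_bA_j^{(b)}\otimes I_{m_b},
\label{eq:blocks}
\end{equation}
and call the numbers $m_b$ multiplicities. They may come from a symmetry, from an environment, or from a purifying system. The basic case is a single block $\C^d\otimes\C^m$.

\subsection{Fixed subsystem}

Let $\Lambda$ be a coarse-graining channel from dimension $d$ to dimension $d_S$, whose image has nonempty interior among the density matrices. Let the microscopic states be purified by a system of dimension $d_B$, as in Ref.~\cite{Vallejos}. Fixing the effective state then amounts to fixing the expectation values of $\Lambda^*(\sigma_j)\otimes I_{d_B}$, where the $\sigma_j$ form a basis of traceless observables. This is a single block, with $K=d_S^2-1$ and $m=d_B$.

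\subsection{Log-concave distributions}

A distribution on $\R^K$ is log-concave if, on the affine hull of its support, it has a density with concave logarithm. We use the following standard facts~\cite{Prekopa,Borell}. Log-concave distributions have convex support and bounded density. The class is closed under linear maps, sums of independent vectors, and weak limits. Finally, if log-concave densities on $\R^K$ converge weakly to a distribution with a continuous density, then they converge uniformly~\cite{Cule}.

\section{Concavity of the volume of compatible states}

Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $\nu=D-K-1\ge1$ and that, in Eq.~\eqref{eq:blocks},
\begin{equation}
m_b\ge\min\Big\{d_b,\frac{K+1}{2}\Big\}\quad\text{for every }b.
\label{eq:threshold}
\end{equation}
Then $\vec a(\psi)$ has a density $\V$ that is positive and continuous on $\B^\circ$, and $\V^{1/\nu}$ is concave on $\B^\circ$. In particular, $\log\V$ is concave.

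Conversely, let $K\le d^2-1$ and $m<\min\{d,(K+1)/2\}$. Then there are $K$ observables of the form $A_j\otimes I_m$ on $\C^d\otimes\C^m$ for which the distribution of $\vec a(\psi)$ is not log-concave.
\end{theorem}

For a single block with $d\ge2$, condition~\eqref{eq:threshold} forces $\nu\ge0$. Equality occurs only for $m=d$ and $K=d^2-1$, or for $(d,m,K)=(2,1,1)$, and in these cases $\V$ is constant on $\B$. Thus, for a single block, Eq.~\eqref{eq:threshold} is necessary and sufficient for the entropy to be concave for all choices of observables.

The power $1/\nu$ cannot be increased in general. Indeed, $K$ orthogonal rank-one projectors satisfy Eq.~\eqref{eq:threshold} with all $d_b=1$, and they give $\V\propto(1-\sum_ja_j)^\nu$.

\subsection{Unnormalized states}

We first replace the random unit vector by a Gaussian one. The real and complex cases can be treated together. Let $\F=\R$ or $\C$, with $\beta=1$ or $2$ respectively. For a positive integer $n$, set
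\begin{equation}
q=\beta n .
\end{equation}
When $\F=\R$, ``Hermitian'' means symmetric and ``unitary'' means orthogonal.

\begin{theorem}\label{thm:gauss}
Let $B_1,\dots,B_K$ be Hermitian $N\times N$ matrices over $\F$, and let $X\in\F^{N\times n}$ have density proportional to $e^{-\tr X^\dagger X}$. If $q\ge K+1$, then the distribution of
\begin{equation}
\vec Q(X)=\big(\tr X^\dagger B_1X,\dots,\tr X^\dagger B_KX\big)
\end{equation}
is log-concave.
\end{theorem}

The proof rests on an inequality for a single matrix. Let $\Sigma_0=I_n\oplus(-I_n)$ and $\Sigma=O\Sigma_0O^\dagger$, where $O$ is a Haar-random unitary of size $2n$ over $\F$. For a Hermitian $2n\times2n$ matrix $M$, define
\begin{equation}
\chi_M(r)=\E\,e^{ir\tr\Sigma M}.
\end{equation}
This function is real, since $\Sigma$ and $-\Sigma$ have the same distribution. It depends only on the spectrum of $M$. It is unchanged when a multiple of the identity is added to $M$, since $\tr\Sigma=0$.

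\begin{lemma}\label{lem:radial}
If $q\ge2$, then for every $M$ and every $\eta>0$,
\begin{equation}
\int_0^\infty r^q\,e^{-\eta r^2}\chi_M(r)\,dr\ge0 .
\label{eq:radial}
\end{equation}
\end{lemma}

The lemma is proved in Appendices~\ref{app:chain} and~\ref{app:radial}. To apply it we use two known ideas. One is to rotate two independent copies of a Gaussian vector into each other, as in Ref.~\cite{Lieb}. The other is to evaluate a Fourier integral at the origin in polar coordinates, as in the analytic solution of the Busemann--Petty problem~\cite{Gardner}.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
By appending zero matrices we may assume that $K=q-1$. Add to $\vec Q(X)$ an independent centered Gaussian vector with covariance $\eta I$, and let $g$ be the density of the sum. It is smooth and positive. It suffices to show that $g$ is log-concave, because we may then let $\eta\to0$.

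Let $X'$ be an independent copy of $X$. Form the $N\times2n$ matrix $Z=(X,X')$, and put $M_j=Z^\dagger B_jZ$. The vectors $\vec u=\vec Q(X)+\vec Q(X')$ and $\vec v=\vec Q(X)-\vec Q(X')$ have components
\begin{equation}
u_j=\tr M_j,\qquad v_j=\tr\Sigma_0M_j .
\end{equation}
By the parallelogram identity,
\begin{equation}
g(\vec y+\vec z)\,g(\vec y-\vec z)=(2\pi\eta)^{-K}\,
\E\Big[e^{-|2\vec y-\vec u|^2/4\eta}\,e^{-|2\vec z-\vec v|^2/4\eta}\Big].
\end{equation}
The matrices $Z$ and $ZO$ have the same distribution. Replacing the first by the second leaves $\vec u$ unchanged and turns $v_j$ into $\tr\Sigma M_j$. We write the last Gaussian as a Fourier integral and average over $O$. With $M(\vec\xi)=\sum_j\xi_jM_j$ and a constant $C>0$, this gives
\begin{equation}
g(\vec y+\vec z)\,g(\vec y-\vec z)=C\,\E\Big[e^{-|2\vec y-\vec u|^2/4\eta}
\int_{\R^K}e^{-\eta|\vec\xi|^2-2i\vec\xi\cdot\vec z}\,\chi_{M(\vec\xi)}(1)\,d\vec\xi\,\Big].
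\end{equation}
Now differentiate twice at $\vec z=0$ in a direction $\vec e$. This is legitimate because $|\chi|\le1$. In polar coordinates $\vec\xi=r\vec\omega$ we obtain
\begin{equation}
(\partial_eg)^2-g\,\partial_e^2g=2C\,\E\Big[e^{-|2\vec y-\vec u|^2/4\eta}
\int_{S^{K-1}}d\vec\omega\,(\vec\omega\cdot\vec e\,)^2
\int_0^\infty r^{K+1}e^{-\eta r^2}\chi_{M(\vec\omega)}(r)\,dr\Big].
\end{equation}
Since $K+1=q$, the radial integral is nonnegative by Lemma~\ref{lem:radial}. Hence $\partial_e^2\log g\le0$.
\end{proof}

\subsection{Normalized states}

Let $\phi\in\C^D$ have density proportional to $e^{-\|\phi\|^2}$. For $\vec a\in\R^K$, consider the random vector $\vec x_a$ with components $\langle\phi|A_j-a_jI|\phi\rangle$. It is a sum of independent contributions, one from each block of Eq.~\eqref{eq:blocks}. In the block $b$ we regard $\phi$ as a $d_b\times m_b$ matrix $X$.

If $2m_b\ge K+1$, the contribution of the block is log-concave by Theorem~\ref{thm:gauss}, with $\F=\C$ and $n=m_b$. If $m_b\ge d_b$, it is a linear function of the Wishart matrix $W=XX^\dagger$. The density of $W$ is proportional to $(\det W)^{m_b-d_b}e^{-\tr W}$ on the positive cone, so the contribution is again log-concave. Under condition~\eqref{eq:threshold}, therefore, $\vec x_a$ is log-concave for every $\vec a$.

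The first part of Theorem~\ref{thm:main} now follows from the next lemma, proved in Appendix~\ref{app:sphere}.

\begin{lemma}\label{lem:sphere}
If $\nu\ge1$ and $\vec x_a$ is log-concave for every $\vec a\in\B^\circ$, then $\vec a(\psi)$ has a density $\V$ that is positive and continuous on $\B^\circ$, and $\V^{1/\nu}$ is concave there. The same holds for real quadratic forms on $\R^{2D}$, where $D$ may be a half-integer.
\end{lemma}

\subsection{Optimality of the threshold}
\label{sec:sharp}

Take $N\ge n+1$, and label the rows of $X$ by $0,1,\dots,N-1$. Let $\vec y\in\R^q$ collect the real components of $(XX^\dagger)_{0i}$ for $i=1,\dots,n$. These are $q$ forms of the kind considered in Theorem~\ref{thm:gauss}.

The squared norm $t$ of row $0$ has density proportional to $t^{q/2-1}e^{-t}$. Given that row, $\vec y$ is Gaussian with covariance $(t/2)I$. Its density is thus proportional to
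\begin{equation}
\int_0^\infty e^{-t-|\vec y|^2/t}\,\frac{dt}{t},
\label{eq:unbounded}
\end{equation}
which diverges as $\vec y\to0$. So Theorem~\ref{thm:gauss} fails for $K=q$. It then fails for every larger $K$, since marginals of log-concave distributions are log-concave.

For the converse in Theorem~\ref{thm:main} we have $d\ge m+1$ and $K\ge2m$. Take the $2m$ observables just described, with $\F=\C$, $N=d$, and $n=m$, and complete them arbitrarily to $K$ independent ones. If the joint distribution were log-concave, the first $2m$ expectation values would have a bounded density.

The vector $\vec y$ is obtained by multiplying these expectation values by the independent variable $\|\phi\|^2$. For $d\ge3$ we have $\E\|\phi\|^{-4m}<\infty$, so $\vec y$ would have a bounded density as well. This contradicts Eq.~\eqref{eq:unbounded}. In the remaining case $d=2$, $m=1$, the two expectation values are a planar projection of the Bloch sphere. Its density, proportional to $(1-r^2)^{-1/2}$ on the unit disk, is also unbounded. This completes the proof of Theorem~\ref{thm:main}.

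\subsection{Coarse-graining maps}

By Theorem~\ref{thm:main}, the entropy of a channel is a concave function of the effective state $\varrho$ whenever
\begin{equation}
d_B\ge\min\{d,\;d_S^2/2\}.
\end{equation}
No weaker condition on these dimensions is sufficient. Indeed, given any $d_S^2-1$ observables $A_j$, the map $\omega\mapsto(\tr\omega)I/d_S+\lambda\sum_j\tr(A_j\omega)\sigma_j$ is a channel for small $\lambda>0$, because its Choi matrix is close to $I/d_S$. The counterexamples of Sec.~\ref{sec:sharp} are therefore realized by channels. We now compare with the examples of Ref.~\cite{Vallejos}.

\subsubsection{Partial trace}

For an environment of dimension $d_E$, the volume is $\V\propto(\det\varrho)^{d_Ed_B-d_S}$~\cite{Vallejos}. Here $m=d_Ed_B$ and $\nu=d_S(m-d_S)$, so that $\V^{1/\nu}\propto(\det\varrho)^{1/d_S}$. In this case Theorem~\ref{thm:main} reduces to Minkowski's determinant inequality.

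\subsubsection{Imperfect detector}

In terms of the Bloch vector $(x,y,z)$ of $\varrho$, Ref.~\cite{Vallejos} finds
\begin{equation}
\V\propto(1-x^2-y^2-z^2)^{2(d_B-1)}(1+z)^{-d_B}.
\end{equation}
For $d_B=1$ the logarithm is strictly convex in $z$. For $d_B=2$ we have $\nu=2$ and
\begin{equation}
\V^{1/2}\propto1-z-\frac{x^2+y^2}{1+z},
\end{equation}
which is concave. The detector thus changes behavior exactly at the universal threshold for qubits.

\subsubsection{Spin expectation values}

Fix the Bloch vector $\vec r=\langle\vec J\,\rangle/j$ of a spin $j\ge1$, and let $d_B\ge2$. Then $\V^{1/\nu}$, with $\nu=(2j+1)d_B-4$, is concave and rotationally invariant on the unit ball. Hence $\V$ is a nonincreasing function of $|\vec r\,|$. Unital qubit channels never lengthen the Bloch vector, so no unital evolution of the effective qubit lowers the entropy.

\subsection{Properties of the entropy}

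In this subsection we assume the hypotheses of the first part of Theorem~\ref{thm:main}.

\subsubsection{Finite resolution}

A density on $\R^K$ whose power $1/\nu$ is concave satisfies the Brunn--Minkowski inequality with exponent $1/(\nu+K)$~\cite{Borell,Brascamp}. Since $\nu+K=D-1$, any two compact sets $E,F\subset\R^K$ with $|\Omega_E|,|\Omega_F|>0$ obey
\begin{equation}
|\Omega_{(1-\lambda)E+\lambda F}|^{\frac1{D-1}}\ge
(1-\lambda)|\Omega_E|^{\frac1{D-1}}+\lambda|\Omega_F|^{\frac1{D-1}},\qquad0\le\lambda\le1 .
\end{equation}
Taking cubes, we see that $\exp[S_Q/(D-1)]$, and hence $S_Q$ itself, is jointly concave in $(\vec a,\epsilon)$ wherever $S_Q$ is finite. The resolution $\epsilon$ need not be small.

\subsubsection{Continuity}

For $\vec a\in\B^\circ$, $\vec b\in\B$, and $0\le\lambda<1$, concavity and positivity give $\V((1-\lambda)\vec a+\lambda\vec b)\ge(1-\lambda)^\nu\V(\vec a)$. Now let $\vec a,\vec a'\in\B^\circ$ be the expectation values of two density matrices with $e^{-\delta}\omega'\le\omega\le e^\delta\omega'$. Each of these states is a mixture that contains the other with weight $e^{-\delta}$. Therefore
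\begin{equation}
|\log\V(\vec a)-\log\V(\vec a')|\le(D-K-1)\,\delta .
\end{equation}

\subsubsection{Second law}

Call a unitary $U$ a symmetry of the preparation if every $U^\dagger A_jU$ lies in the span of $I,A_1,\dots,A_K$. It then acts on expectation values by an affine map $\tau_U$. This map sends $\B$ onto itself, so it preserves Lebesgue measure. By invariance of the Haar measure, $\V\circ\tau_U=\V$. If symmetries are applied at random with probabilities $p_U$, concavity yields
\begin{equation}
\log\V\Big(\sum_Up_U\,\tau_U\vec a\Big)\ge\log\V(\vec a).
\end{equation}
The hypothesis on the multiplicities cannot be dropped. For two Pauli matrices with $m=1$, random rotations move $\vec a$ toward the center of the disk, where $\V$ is smallest.

\subsection{Riesz kernels of determinants}

Our results can be restated in the language of Refs.~\cite{Wei,Scott}. Let $p(s)=\det(\sum_{j=1}^ks_jB_j)$, where the $B_j$ are $k\ge2$ linearly independent Hermitian matrices over $\F$, of size $N\ge3$, with a positive definite combination. For $\alpha=\beta n/2$, the function $p^{-\alpha}$ is, up to a constant, the Laplace transform of the image of Lebesgue measure under $X\mapsto\vec Q(X)$. The density $R_\alpha$ of this image is the Riesz kernel.

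After a congruence and a linear change of variables we may assume that $B_1=I$. Then $R_\alpha(t,t\vec a)\propto t^\nu\V(\vec a)$, with $K=k-1$, $D=N\alpha$, and $\nu=N\alpha-k$. If $\alpha\ge k/2$, then $q\ge K+1$ and $\nu\ge1$. Theorem~\ref{thm:gauss} and Lemma~\ref{lem:sphere} show that $\V^{1/\nu}$ is concave, and so is its homogeneous extension $t\,\V(\vec y/t)^{1/\nu}$. Thus
\begin{equation}
\alpha\ge k/2\quad\Longrightarrow\quad R_\alpha^{1/(N\alpha-k)}\ \text{is concave in the interior of its support.}
\end{equation}
For $\alpha=\beta n/2<k/2$, Sec.~\ref{sec:sharp} provides determinants for which the kernel is not log-concave. For these polynomials and exponents, the optimal value $k/2$ therefore replaces the bound $4096k^2$ of Ref.~\cite{Wei}.

\section{Concluding remarks}

We have determined when the Hilbert-space counting entropy is concave for all choices of observables. The answer is set by the number of constraints: an unprobed factor of dimension $(K+1)/2$ suffices, however large the probed system is. About $\log_2K$ unobserved qubits are thus enough, and no thermodynamic limit is needed. Under this condition the Brunn--Minkowski inequality, the continuity bound, and the second law above hold for arbitrary noncommuting observables.

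Some questions are not settled here. Below the threshold, particular preparations may still have a concave entropy, and we have no criterion that identifies them. The theorem of Ref.~\cite{Wei} covers all hyperbolic polynomials and all large real exponents, and it gives strict curvature bounds. Our proof uses a determinantal representation and an integer number of columns. It is natural to ask whether $\alpha\ge k/2$ is also the threshold for log-concavity in that wider setting.

\appendix

\section{A chain of random planes}
\label{app:chain}

Let $q=\beta n\ge2$ and $N\ge3$. Choose $n$ independent, uniformly distributed two-dimensional subspaces of $\F^N$. Let $U_a\in\F^{N\times2}$ be an orthonormal frame of the $a$th one, and let $P_a=U_aU_a^\dagger$ be its projector. Define
\begin{equation}
T=\sum_{a=1}^nP_a,\qquad w=\prod_{a=1}^{n-1}\big|\det U_a^\dagger U_{a+1}\big|^{2a/n}.
\end{equation}
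The weight $w$ does not depend on the choice of frames.

\begin{lemma}\label{lem:chain}
Let $\kappa=q(N-1)-1$. There is a constant $C>0$ such that, for every positive definite $N\times N$ matrix $S$ over $\F$,
\begin{equation}
\Phi(S):=\int_0^\infty\frac{r^q\,dr}{\det(S^2+r^2I)^{q/2}}
=C\int_0^\infty t^{\kappa-1}\,\E\big[w\,e^{-t\tr ST}\big]\,dt .
\label{eq:chain}
\end{equation}
\end{lemma}

This is a positive Sonine-type formula, in the sense of Ref.~\cite{Rosler}, for a Bessel function of type $A$. It is related to Haglund's Schur positivity conjecture~\cite{Yoo} for rectangles with two rows. The linearly growing exponents in $w$ were suggested by the Killip--Nenciu model of circular ensembles~\cite{Killip}. The flow used below is the classical form of the nonlocal Yangian generator~\cite{Drinfeld}. Characterizing a function of matrix argument by one differential equation for each eigenvalue goes back to Muirhead~\cite{Muirhead}. No result of these works is needed in the proof.

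Both sides of Eq.~\eqref{eq:chain} are unitarily invariant, so we take $S=\operatorname{diag}(s_1,\dots,s_N)$. Write $\partial_i=\partial/\partial s_i$ and $\mathcal E=\sum_j\partial_j$. We will show that both sides are annihilated by the operators
\begin{equation}
\mathcal L_i=\partial_i^2+\frac q2\sum_{j\ne i}\frac{\partial_i-\partial_j}{s_i-s_j}-\frac12\,\mathcal E\,\partial_i,
\qquad i=1,\dots,N,
\end{equation}
and that this forces them to be proportional.

\subsection{The left-hand side}

Put $G=\prod_j(s_j^2+r^2)^{-q/2}$ and $y_j=(s_j^2+r^2)^{-1}$. For $j\ne i$,
\begin{equation}
\frac{\partial_i^2G}{G}=q(q+2)s_i^2y_i^2-qy_i,\qquad
\frac{\partial_i\partial_jG}{G}=q^2s_is_jy_iy_j,\qquad
\frac{(\partial_i-\partial_j)G}{(s_i-s_j)G}=q(s_is_j-r^2)y_iy_j .
\end{equation}
Using $s_i^2y_i=1-r^2y_i$, we find
\begin{equation}
r^q\mathcal L_iG=\frac q2\,r^qy_i\Big(q+1-2r^2y_i-qr^2\sum_{j=1}^Ny_j\Big)G
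=\frac q2\,\frac{\partial}{\partial r}\big(r^{q+1}y_iG\big).
\end{equation}
The boundary terms at $r=0$ and $r=\infty$ vanish, so $\mathcal L_i\Phi=0$.

\subsection{The right-hand side}

For any Hermitian $S$, write $\langle f\rangle_S=\E[w\,e^{\tr ST}f]$ and $F(S)=\langle1\rangle_S$. Fix a Hermitian matrix $H$ that commutes with $S$, and consider the flow
\begin{equation}
\dot U_a=\Omega_aU_a,\qquad\dot P_a=[\Omega_a,P_a],\qquad
\Omega_a=\Big[H,\ \sum_{b>a}P_b-\sum_{b<a}P_b\Big].
\end{equation}
It has three properties.

First, $\Omega_a$ is anti-Hermitian and does not depend on $P_a$. With the other planes held fixed, the $a$th component of the vector field is an infinitesimal rotation and has zero divergence. The flow therefore preserves the uniform measure on the $n$ planes.

Second, the Jacobi identity gives
\begin{equation}
\dot T=\sum_{a<b}\big([[H,P_b],P_a]-[[H,P_a],P_b]\big)=\Big[H,\ \sum_{a<b}[P_b,P_a]\Big].
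\end{equation}
Since $H$ commutes with $S$, the quantity $\tr ST$ is conserved.

Third, $\Omega_{a+1}-\Omega_a=[P_a+P_{a+1},H]$. The overlap $G_a=U_a^\dagger U_{a+1}$ thus satisfies the linear equation
\begin{equation}
\dot G_a=U_a^\dagger[P_a+P_{a+1},H]U_{a+1}
=G_a\,(U_{a+1}^\dagger HU_{a+1})-(U_a^\dagger HU_a)\,G_a .
\end{equation}
Put $h_a=\tr HP_a$ and $h=\tr HT$. Liouville's formula gives $\frac{d}{dt}\det G_a=(h_{a+1}-h_a)\det G_a$. Hence $w$ is differentiable along every trajectory, including those on which it vanishes, and
\begin{equation}
\dot w=w\sum_{a=1}^{n-1}\frac{2a}{n}(h_{a+1}-h_a)=2w\Big(h_n-\frac hn\Big).
\end{equation}

Together, the three properties imply that every smooth function $f$ of the planes satisfies
\begin{equation}
\big\langle\dot f+2(h_n-h/n)f\big\rangle_S=0 .
\label{eq:ward}
\end{equation}
We use this identity twice.

Take first $f=1$, with $S$ and $H$ diagonal. Then the diagonal entries of $\langle P_n-T/n\rangle_S$ vanish. The other entries vanish by invariance under conjugation with diagonal sign matrices. By unitary invariance, $\langle P_n\rangle_S=\langle T\rangle_S/n$ for all Hermitian $S$. Differentiating in $S$ gives, for all indices,
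\begin{equation}
\big\langle T_{kl}(P_n)_{ij}\big\rangle_S=\frac1n\big\langle T_{kl}T_{ij}\big\rangle_S .
\label{eq:replace}
\end{equation}

Next take $S$ diagonal, $H$ the projector onto the $i$th basis vector, and $f=h_n=(P_n)_{ii}$. Then $h=T_{ii}$ and $\Omega_n=-[H,T-P_n]$, so that
\begin{equation}
\dot h_n=\tr\big([H,T-P_n][H,P_n]\big)=2\big[(h-h_n)h_n-\operatorname{Re}(TP_n)_{ii}+h_n\big].
\end{equation}
The terms $h_n^2$ cancel in Eq.~\eqref{eq:ward}, leaving
\begin{equation}
\Big\langle\Big(1-\frac1n\Big)T_{ii}(P_n)_{ii}-\operatorname{Re}(TP_n)_{ii}+(P_n)_{ii}\Big\rangle_S=0 .
\end{equation}
By Eq.~\eqref{eq:replace} and the identity preceding it, we may replace $P_n$ by $T/n$. The result is
\begin{equation}
\big\langle T_{ii}^2\big\rangle_S+n\sum_{j\ne i}\big\langle|T_{ij}|^2\big\rangle_S=n\langle T_{ii}\rangle_S .
\label{eq:moments}
\end{equation}

It remains to express these moments through $F$. Clearly $\langle T_{ii}\rangle_S=\partial_iF$ and $\langle T_{ii}^2\rangle_S=\partial_i^2F$. For $s_i\ne s_j$, add a small real number $\lambda$ to the entries $S_{ij}$ and $S_{ji}$. This adds $2\lambda\operatorname{Re}T_{ij}$ to $\tr ST$. To second order, it shifts the eigenvalues $s_i$ and $s_j$ by $\pm\lambda^2/(s_i-s_j)$. Comparing the terms of order $\lambda^2$ in $F$ gives
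\begin{equation}
2\big\langle(\operatorname{Re}T_{ij})^2\big\rangle_S=\frac{(\partial_i-\partial_j)F}{s_i-s_j}.
\end{equation}
For $\F=\C$ the imaginary part obeys the same relation. Finally, $\tr T=2n$ implies $\mathcal EF=2nF$. Equation~\eqref{eq:moments} is therefore exactly $\mathcal L_iF=0$.

The operators $\mathcal L_i$ are homogeneous of degree $-2$, so they also annihilate $F(-tS)$ for every $t$. Consequently they annihilate the right-hand side of Eq.~\eqref{eq:chain}, which equals $C\,\Gamma(\kappa)\,\E[w\,(\tr ST)^{-\kappa}]$.

\subsection{Uniqueness}

Both sides of Eq.~\eqref{eq:chain} are positive, symmetric, and real analytic on the positive orthant. Both are homogeneous of degree $-\kappa$. Choose $C>0$ so that their difference $u$ vanishes at $(1,\dots,1)$, and expand $u$ in the variables $x_i=s_i-1$.

Suppose that $u\not\equiv0$, and let $u_\ell$ be its nonzero homogeneous term of lowest degree, with $\ell\ge1$. The operators $\mathcal L_i$ are translation invariant and lower the degree by two, so $\mathcal L_iu_\ell=0$. Euler's relation reads $\mathcal Eu+\sum_ix_i\partial_iu=-\kappa u$, and its part of degree $\ell-1$ gives $\mathcal Eu_\ell=0$. We multiply $\mathcal L_1u_\ell=0$ by $x_1$ and use
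\begin{equation}
x_1\frac{\partial_1-\partial_j}{x_1-x_j}=\frac{x_1\partial_1-x_j\partial_j}{x_1-x_j}-\partial_j,
\qquad-\sum_{j>1}\partial_ju_\ell=\partial_1u_\ell .
\end{equation}
This yields
\begin{equation}
x_1\partial_1^2u_\ell+\frac q2\,\partial_1u_\ell+\frac q2\sum_{j>1}\frac{(x_1\partial_1-x_j\partial_j)u_\ell}{x_1-x_j}=0 .
\end{equation}
Let $x_1^p\,v(x_2,\dots,x_N)$ be the term of $u_\ell$ with the highest power of $x_1$. The polynomial $v$ is nonzero and homogeneous of degree $\ell-p$. By symmetry, $p\ge1$ and $\ell\le Np$. The coefficient of $x_1^{p-1}$ in the last equation is
\begin{equation}
\Big[p(p-1)+\frac q2\,p+\frac q2\,(Np-\ell)\Big]v .
\end{equation}
The bracket is positive, which is a contradiction. Hence $u\equiv0$, and Lemma~\ref{lem:chain} is proved.

\section{Positivity of the radial integral}
\label{app:radial}

We now prove Lemma~\ref{lem:radial}. Let $S$ be a positive definite $2n\times2n$ matrix over $\F$. Integrating over the columns of $Y\in\F^{2n\times2n}$ one at a time gives
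\begin{equation}
\int e^{-\tr Y^\dagger SY+ir\tr\Sigma_0Y^\dagger Y}\,dY=\pi^{2\beta n^2}\det(S^2+r^2I)^{-q/2}.
\end{equation}
Replace $Y$ by $YO$ and average over $O$. The oscillating factor becomes $\chi_{Y^\dagger Y}(r)$, which equals $\chi_{YY^\dagger}(r)$ because the two matrices have the same spectrum. Let $\mu$ be the image of Lebesgue measure under $Y\mapsto YY^\dagger$. Then
\begin{equation}
\int e^{-\tr SM}\chi_M(r)\,d\mu(M)=\pi^{2\beta n^2}\det(S^2+r^2I)^{-q/2}.
\label{eq:laplace}
\end{equation}

For an integer $L\ge2$, put $c^2=qL/(2\eta)$ and define
\begin{equation}
\mathcal I_L(M)=\int_0^\infty r^q\Big(1+\frac{r^2}{c^2}\Big)^{-qL/2}\chi_M(r)\,dr .
\end{equation}
Since $qL>q+1$ and $|\chi_M|\le1$, this is a bounded continuous function of $M$. By Eq.~\eqref{eq:laplace} and Fubini's theorem,
\begin{equation}
\int e^{-\tr SM}\,\mathcal I_L(M)\,d\mu(M)=\pi^{2\beta n^2}c^{qL}\,\Phi(S\oplus cI_L).
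\end{equation}

Apply Lemma~\ref{lem:chain} with $N=2n+L$. It expresses the right-hand side, as a function of $S$, as the Laplace transform of a positive measure. That measure is carried by the upper left $2n\times2n$ blocks of the matrices $tT$. By uniqueness of Laplace transforms, $\mathcal I_L\,d\mu$ is a positive measure.

The measure $\mu$ gives positive mass to every nonempty open set of positive definite matrices. By continuity, $\mathcal I_L(M)\ge0$ for all positive definite $M$. The same then holds for all Hermitian $M$, because adding a multiple of the identity does not change $\chi_M$. Finally, $(1+r^2/c^2)^{-qL/2}$ decreases to $e^{-\eta r^2}$ as $L\to\infty$. Dominated convergence gives Eq.~\eqref{eq:radial}.

\section{From Gaussian vectors to unit vectors}
\label{app:sphere}

Here we prove Lemma~\ref{lem:sphere}. In both the real and the complex case, $\phi=\sqrt t\,\psi$, where $\psi$ is uniform on the sphere and $t$ is independent of $\psi$, with density $t^{D-1}e^{-t}/\Gamma(D)$. Hence
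\begin{equation}
\vec x_a=t\,[\vec a(\psi)-\vec a\,].
\end{equation}

\subsection{Existence and continuity of the density}

Let $\vec a\in\B^\circ$. The support of $\vec x_a$ is convex and contains the ray through every vector $\vec a(\psi)-\vec a$. It is therefore all of $\R^K$, and $\vec x_a$ has a positive, continuous, log-concave density $g_a$. The distribution of $\vec x_a$ is weakly continuous in $\vec a$, so $g_a(\vec x)$ is jointly continuous on $\B^\circ\times\R^K$.

For a continuous function $f$ with compact support in $\B^\circ$, a change of variables gives
\begin{equation}
\int f(\vec a)\,g_a(\vec x)\,d\vec a=\E\big[t^{-K}f\big(\vec a(\psi)-\vec x/t\big)\big]
\end{equation}
for almost every $\vec x$. Both sides are continuous in $\vec x$, since $\E\,t^{-K}=\Gamma(\nu+1)/\Gamma(D)$ is finite. Setting $\vec x=0$ shows that, on $\B^\circ$, the vector $\vec a(\psi)$ has the positive continuous density
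\begin{equation}
\V(\vec a)=\frac{\Gamma(D)}{\Gamma(\nu+1)}\,g_a(0).
\label{eq:Vg}
\end{equation}

By Sard's theorem, the map $\psi\mapsto\vec a(\psi)$ then has rank $K$ somewhere. Being analytic, it has rank $K$ almost everywhere. The distribution is thus absolutely continuous, and the boundary of $\B$ carries no mass. We set $\V=0$ outside $\B^\circ$.

The representation of $\vec x_a$ now gives
\begin{equation}
g_a(\vec x)\ge\frac1{\Gamma(D)}\int_0^\infty t^\nu e^{-t}\,\V(\vec a+\vec x/t)\,dt .
\label{eq:mixture}
\end{equation}
Equality holds for almost every $\vec x$. The inequality extends to every $\vec x$ by Fatou's lemma, because $g_a$ is continuous and $\V$ is lower semicontinuous.

\subsection{Concavity}

Suppose that $\V^{1/\nu}$ lies below one of its chords at some point of a segment in $\B^\circ$. Subtract from it the chord and a small strictly convex parabola that vanishes at both ends. The difference attains a negative minimum at an interior point $\vec a$. At that point, $\V^{1/\nu}$ is touched from below, along the direction $\vec e$ of the segment, by a strictly convex parabola.

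Raising to the power $\nu$, we obtain numbers $b\in\R$, $\delta>0$, and $c>\nu(\nu-1)b^2/2$ such that
\begin{equation}
\V(\vec a+\tau\vec e\,)\ge\V(\vec a)\,(1+\nu b\tau+c\tau^2),\qquad|\tau|\le\delta .
\end{equation}
Insert this in Eq.~\eqref{eq:mixture} for $t\ge|\tau|/\delta$, and discard the rest of the integral. By Eq.~\eqref{eq:Vg}, as $\tau\to0$,
\begin{equation}
\frac{g_a(\tau\vec e\,)}{g_a(0)}\ge1+b\tau+c(\tau)\,\tau^2+O(|\tau|^{\nu+1}),\qquad
c(\tau)=\frac{c}{\Gamma(\nu+1)}\int_{|\tau|/\delta}^\infty t^{\nu-2}e^{-t}\,dt .
\end{equation}
If $\nu>1$, then $c(\tau)\to c/[\nu(\nu-1)]>b^2/2$. If $\nu=1$, then $c(\tau)$ diverges logarithmically to $+\infty$. In both cases, multiplying the bounds for $\tau$ and $-\tau$ gives
\begin{equation}
g_a(\tau\vec e\,)\,g_a(-\tau\vec e\,)>g_a(0)^2
\end{equation}
for small $\tau\ne0$. This contradicts the log-concavity of $g_a$, and Lemma~\ref{lem:sphere} follows.

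\begin{thebibliography}{99}

\bibitem{Vallejos} R. O. Vallejos, I. Veeren, F. Brito, and F. de Melo, Boltzmann counting in Hilbert space, arXiv:2608.20136 (2026).

\bibitem{Venuti} L. Campos Venuti and P. Zanardi, Probability density of quantum expectation values, Phys. Lett. A \textbf{377}, 1854 (2013).

\bibitem{Gallay} T. Gallay and D. Serre, The numerical measure of a complex matrix, Commun. Pure Appl. Math. \textbf{65}, 287 (2012).

\bibitem{Gutkin} E. Gutkin and K. \.Zyczkowski, Joint numerical ranges, quantum maps, and joint numerical shadows, Linear Algebra Appl. \textbf{438}, 2394 (2013).

\bibitem{Zyczkowski} K. \.Zyczkowski and H.-J. Sommers, Induced measures in the space of mixed quantum states, J. Phys. A \textbf{34}, 7111 (2001).

\bibitem{Wei} D. Wei, Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity, arXiv:2609.31592 (2026), Theorem 1.1.

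\bibitem{Scott} A. D. Scott and A. D. Sokal, Complete monotonicity for inverse powers of some combinatorially defined polynomials, Acta Math. \textbf{213}, 323 (2014).

\bibitem{AuYeung} Y. H. Au-Yeung and Y. T. Poon, A remark on the convexity and positive definiteness concerning Hermitian matrices, Southeast Asian Bull. Math. \textbf{3}, 85 (1979).

\bibitem{Barvinok} A. I. Barvinok, Problems of distance geometry and convex properties of quadratic maps, Discrete Comput. Geom. \textbf{13}, 189 (1995).

\bibitem{Prekopa} A. Pr\'ekopa, On logarithmic concave measures and functions, Acta Sci. Math. (Szeged) \textbf{34}, 335 (1973).

\bibitem{Borell} C. Borell, Convex measures on locally convex spaces, Ark. Mat. \textbf{12}, 239 (1974); Convex set functions in $d$-space, Period. Math. Hungar. \textbf{6}, 111 (1975).

\bibitem{Cule} M. Cule and R. Samworth, Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density, Electron. J. Stat. \textbf{4}, 254 (2010).

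\bibitem{Lieb} E. H. Lieb, Gaussian kernels have only Gaussian maximizers, Invent. Math. \textbf{102}, 179 (1990).

\bibitem{Gardner} R. J. Gardner, A. Koldobsky, and T. Schlumprecht, An analytic solution to the Busemann--Petty problem on sections of convex bodies, Ann. Math. \textbf{149}, 691 (1999).

\bibitem{Brascamp} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, J. Funct. Anal. \textbf{22}, 366 (1976).

\bibitem{Rosler} M. R\"osler and M. Voit, Sonine formulas and intertwining operators in Dunkl theory, arXiv:1902.02821 (2019).

\bibitem{Yoo} M. Yoo, A combinatorial formula for the Schur coefficients of the integral form of the Macdonald polynomials in the two column and certain hook cases, Ann. Comb. \textbf{16}, 389 (2012).

\bibitem{Killip} R. Killip and I. Nenciu, Matrix models for circular ensembles, Int. Math. Res. Not. \textbf{2004}, 2665 (2004).

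\bibitem{Drinfeld} V. G. Drinfeld, Hopf algebras and the quantum Yang--Baxter equation, Sov. Math. Dokl. \textbf{32}, 254 (1985).

\bibitem{Muirhead} R. J. Muirhead, Systems of partial differential equations for hypergeometric functions of matrix argument, Ann. Math. Stat. \textbf{41}, 991 (1970).

\end{thebibliography}

\end{document}
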